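\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,array,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\acz}{\mathsf{AC}^0}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\stars}{\mathrm{stars}}
\newcommand{\Tree}{\mathrm{Tree}}
\newcommand{\Const}{\mathrm{Const}}
\newcommand{\simple}{\mathrm{simple}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Pseudorandom generators from one switching argument used twice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Servedio and Tan that size-$M$ depth-$d$ $\acz$ circuits have an $\eps$-PRG with seed length $\log^{d+O(1)}(M)\cdot\log(1/\eps)$. The only pseudorandom ingredient is bounded independence. The same argument, together with Viola's generator for low-degree polynomials, gives their $2^{O(\sqrt{\log S})}\cdot\log(1/\eps)$ seed length for $S$-sparse $\F_2$ polynomials.

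The simplification comes from a new proof of the pseudorandom multi-switching lemma. We describe a condition on properties of restrictions, that of having short \emph{witness lists}, and show that it survives placing a decision tree in front of the property. One use of this fact gives the switching lemma, and a second use gives the multi-switching lemma. The proof needs no canonical decision trees, no encoding of long paths, and no circuit for recognizing bad restrictions.
\end{abstract}

\section{Introduction}

\noindent{\bf Switching lemmas.} H{\aa}stad's switching lemma~\cite{Has86} says that a width-$k$ DNF is very likely to become a shallow decision tree when all but a random $\Theta(1/k)$ fraction of its variables are fixed at random. Applied one layer at a time, it collapses a small-depth circuit. Two refinements of the lemma are used to turn this collapse into a pseudorandom generator (PRG) with good dependence on both the circuit size and the error.

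\paragraph{Pseudorandom switching lemmas.} Ajtai and Wigderson~\cite{AW85} showed that a PRG can be built as soon as the set of surviving variables can be drawn from a short seed. Trevisan and Xue~\cite{TX13} drew such a set with H{\aa}stad's parameters by fooling a circuit that recognizes bad restrictions. Kelley~\cite{Kel21} later proved directly that a set with bounded independence suffices.

\paragraph{Multi-switching lemmas.} To simplify $M$ formulas with failure probability $\eps$ by a union bound, one must allow trees of depth $\log(M/\eps)$, and this quantity is then paid for at every layer. The multi-switching lemmas of Impagliazzo, Matthews, and Paturi~\cite{IMP12} and H{\aa}stad~\cite{Has14} move the dependence on $\eps$ into a single tree shared by all the formulas. Servedio and Tan~\cite{ST18} derandomized H{\aa}stad's version, and Lyu~\cite{Lyu22} gave a more efficient derandomization using Kelley's method. Both proofs define a canonical query process for the whole family and then analyze descriptions of its long runs.

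\paragraph{Multi-switching as switching done twice.} The conclusion of the switching lemma is that, after a few queries, a formula is constant. The conclusion of the multi-switching lemma is that, after a few queries, every formula satisfies the conclusion of the switching lemma. We prove one lemma about the operation ``after a few queries,'' valid for an arbitrary property of restrictions (Lemma~\ref{lem:tree}), and apply it twice. Its proof is an induction that looks at only one block of queries. The result is a pseudorandom multi-switching lemma, Theorem~\ref{thm:multi}, with a proof of about a page.

\section{PRGs for $\acz$ and sparse $\F_2$ polynomials}

We use Theorem~\ref{thm:multi} to reprove both generators of~\cite{ST18}. Throughout, $n\ge2$ is the number of variables and $0<\eps\le1/2$.

\subsection{PRGs for $\acz$ circuits}

As in~\cite{ST18} we may assume that the size $M$ is at least $n$; otherwise replace $M$ by $Mn$.

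\begin{theorem}[PRG for $\acz$ circuits]\label{thm:first}
For all $d\ge2$, $M\ge n$ and $\eps$, there is an explicit $\eps$-PRG for $n$-variable circuits of size $M$ and depth $d$ with seed length
\[ 2^{O(d)}\cdot\log^{d+2}(M)\cdot\log(M/\eps). \]
In particular, for every $d\ge 2$ the seed length is $\log^{d+O(1)}(M)\cdot\log(1/\eps)$.\footnote{The second form suppresses the factor $2^{O(d)}$. The proof in~\cite{ST18} incurs such a factor too, and their statement suppresses it in the same way.}
\end{theorem}

\subsubsection{Background and earlier proofs}

Table~\ref{table} lists the main generators that followed~\cite{AW85}. Two of them achieve the seed length $\log^{d+O(1)}(M)\log(1/\eps)$.

\paragraph{The proof of Servedio and Tan.} In~\cite{ST18}, H{\aa}stad's multi-switching lemma is first reproved for canonical common partial decision trees, by an encoding argument. Its failure event is then written as an OR of depth-three circuits, and these circuits are fooled using the Harsha--Srinivasan refinement~\cite{HS16} of Braverman's theorem~\cite{Bra10}.

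\paragraph{The work of Kelley and Lyu.} The simplest earlier proof that we know is Lyu's~\cite{Lyu22}. It extends Kelley's argument to a canonical query algorithm for a family of DNFs. It then derandomizes the values of the fixed variables with CNF tests, and recurses on the depth by partitioning the variables. The tests and the base of the recursion use the PRG for CNFs of~\cite{DETT10,Tal17}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|p{16.5em}|}
\hline
Reference & Seed length (fixed $d$) & Techniques\\ \hline
\cite{Nis91} & $\log^{2d+O(1)}(M/\eps)$ & correlation bounds for parity\\ \hline
\cite{TX13} & $\log^{d+O(1)}(M/\eps)$ & switching, depth-two tests\\ \hline
\cite{HS16} & $\log^{3d+O(1)}(M)\log(1/\eps)$ & polynomial approximation\\ \hline
\cite{ST18} & $\log^{d+O(1)}(M)\log(1/\eps)$ & canonical common trees, depth-three tests, \cite{HS16}\\ \hline
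\cite{Kel21} & $\widetilde O(\log^{d}(M/\eps)\log n)$ & switching under bounded independence\\ \hline
\cite{Lyu22} & $O(\log^{d-1}(M)\log(M/\eps)\log\log M)$ & canonical query algorithm, CNF tests, PRG for CNFs, partitioning\\ \hline\hline
This work & $O(\log^{d+2}(M)\log(M/\eps))$ & witness lists, bounded independence\\ \hline
\end{tabular}
\caption{Generators with error $\eps$ for circuits of size $M\ge n$ and depth $d$.}
\label{table}
\end{table}

\subsubsection{Our approach}

We keep the outline of~\cite{TX13,ST18}: prove a switching statement, iterate it over the layers, and apply the Ajtai--Wigderson construction. That construction lets the fixed variables take truly random values in the analysis, so we never derandomize them. The price is a seed longer than Lyu's by a factor of roughly $\log^3M$, which Theorem~\ref{thm:first} can afford. Our aim is a simpler proof, and we claim no new seed length.

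Up to constants and the exact amount of independence, the statement of Theorem~\ref{thm:multi} is the case of Lyu's lemma in which the values are truly random. What is new, as far as we know, is its proof from Definition~\ref{def:lists} and the closure properties in Section~\ref{sec:closure}. Several ideas in that proof are inherited.
\begin{itemize}
\item Locating surviving variables in the first satisfied term goes back to Razborov's proof of the switching lemma~\cite{Raz95}.
\item Listing candidate sets from a full assignment, before the surviving set is revealed, is Kelley's idea~\cite{Kel21}. Wang~\cite{Wan26} uses a related adaptive sampler for bounded polynomials. The weight we put on a list is familiar from the study of expectation thresholds~\cite{Tala10}.
\item Charging the choice of a formula to the many variables it contributes is from~\cite{IMP12,Has14}.
\end{itemize}
Unrolling our two inductions would produce objects much like the long witnesses of~\cite{ST18,Lyu22}. The saving is that these objects never have to be described, decoded, or counted.

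\subsection{PRGs for sparse $\F_2$ polynomials}

A polynomial is \emph{$S$-sparse} if it has at most $S$ monomials.

\begin{theorem}[PRG for sparse $\F_2$ polynomials]\label{thm:second}
For all $S\ge2$ and $\eps$, there is an explicit $\eps$-PRG for $n$-variable $S$-sparse $\F_2$ polynomials with seed length $2^{O(\sqrt{\log S})}\log^3(n)\log(1/\eps)$. For $S=2^{\Omega((\log\log n)^2)}$ this is $2^{O(\sqrt{\log S})}\log(1/\eps)$.
\end{theorem}

This bound of~\cite{ST18} improved the error dependence of Luby, Veli\v{c}kovi\'c, and Wigderson~\cite{LVW93}. Chattopadhyay et al.~\cite{CHL26} have since obtained seed length $\mathrm{polylog}(nS/\eps)$, which is far shorter unless $\eps$ is very small. We include Theorem~\ref{thm:second} because it takes only a few more lines. Like~\cite{ST18}, we use Viola's generator~\cite{Vio09} for it. The proof of Theorem~\ref{thm:first} does not use that result.

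\subsection{Organization}

Section~\ref{sec:multi} defines witness lists, and Section~\ref{sec:proof} uses them to prove the pseudorandom multi-switching lemma. Section~\ref{sec:AW} proves the version of the Ajtai--Wigderson construction that we need. Section~\ref{sec:simplify} simplifies circuits and polynomials, and Section~\ref{sec:prgs} sets the parameters.

\subsection{Preliminaries}\label{sec:prelim}

Logarithms are base two. A random string $y\in\zo^n$ \emph{$\delta$-fools} a class $\cC$ of functions $\zo^n\to\zo$ if $|\E f(y)-\E f(u)|\le\delta$ for all $f\in\cC$, where $u$ is uniform. An \emph{explicit $\delta$-PRG} samples such a string from a uniform seed, in time polynomial in $n$ and the seed length.

Circuits have AND and OR gates of unbounded fan-in, with literals as inputs. Size is the number of gates, and depth is the largest number of gates on a path. A \emph{$k$-DNF} is an OR of any number of terms, each an AND of at most $k$ literals on distinct variables. We write $\depth(f)$ for the least depth of a decision tree computing $f$.

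A \emph{restriction} is a string $\rho\in\{0,1,*\}^n$, and $\stars(\rho)=\rho^{-1}(*)$. Assignments $\tau\in\zo^A$ with $A\subseteq[n]$, paths in decision trees, and strings in $\zo^n$ are all viewed as restrictions. The composition $\rho\rho'$ agrees with $\rho'$ on $\stars(\rho)$ and with $\rho$ elsewhere. Thus, for $x\in\zo^n$, the string $\rho x$ is $x$ overwritten by $\rho$, and $x$ \emph{extends} $\rho$ if $\rho x=x$. The function $f\uhr\rho$ on $\zo^n$ is $x\mapsto f(\rho x)$.

For a random set $L\subseteq[n]$, we write $\rho\sim\cR(L)$ for the restriction with stars on $L$ that agrees elsewhere with an independent uniform string.

A random set $L$ is \emph{$(r,p)$-independent} if the events $i\in L$ each have probability $p$, and any $r$ or fewer of them are mutually independent. For $p=2^{-c}$ such a set can be sampled with $rw$ bits, where $w=\max\{c,\lceil\log n\rceil\}$. To do so, evaluate a random polynomial of degree less than $r$ over $\F_{2^w}$ at $n$ fixed distinct points, and keep the points where the first $c$ bits of the value vanish. For $p=1/2$ the indicator vector of $L$ is called an \emph{$r$-wise independent string}. Such a string $0$-fools decision trees of depth $r$, since it reaches each leaf with the correct probability.

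\section{Multi-switching lemmas and witness lists}\label{sec:multi}

A \emph{property} is a set $\cG\subseteq\{0,1,*\}^n$ of restrictions. For a function $F$, let $\Const(F)$ be the property that $F\uhr\rho$ is constant.

\begin{definition}[A tree in front of a property]
For an integer $t$, the property $\Tree_t(\cG)$ consists of those $\rho$ for which some decision tree of depth less than $t$, querying only $\stars(\rho)$, has $\rho\pi\in\cG$ for each of its root-to-leaf paths $\pi$. It is empty for $t\le0$.
\end{definition}

If $\rho\in\Tree_\ell(\Const(F))$ then $\depth(F\uhr\rho)<\ell$, which is the conclusion of the switching lemma. The conclusion of the multi-switching lemma for $F_1,\dots,F_m$ follows from
\begin{equation}\label{eq:goal}
\rho\in\Tree_t\Big(\bigcap_{i=1}^m\Tree_\ell(\Const(F_i))\Big).
\end{equation}
We will work through this expression from the inside out, maintaining the following condition.

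\begin{definition}[Witness lists]\label{def:lists}
Let $q>0$. A property $\cG$ \emph{has $(q,a,b)$-lists} if each $x\in\zo^n$ can be assigned a family $\cW(x)$ of subsets of $[n]$, all of size between $a$ and $b$, so that:
\begin{enumerate}
\item[(i)] $\sum_{A\in\cW(x)}q^{|A|}\le1$ for every $x$.
\item[(ii)] For every $\rho\notin\cG$ there are $A\subseteq\stars(\rho)$ and $\tau\in\zo^A$ such that $A\in\cW(x)$ for every $x$ extending $\rho\tau$. We call $(A,\tau)$ a \emph{witness} for $\rho$.
\end{enumerate}
\end{definition}

The list $\cW(x)$ is made without knowing where the stars are, and by (i) it is short. By (ii), when $\rho$ fails the property, the list of a random extension of $\rho$ still has a fair chance of containing a set made entirely of stars. This is unlikely when the stars are sparse and sufficiently independent.

\section{A pseudorandom multi-switching lemma}\label{sec:proof}

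\begin{theorem}[Multi-switching under bounded independence]\label{thm:multi}
Let $k,m,\ell,t\ge1$ be integers, and let each of $F_1,\dots,F_m$ be a $k$-DNF or the negation of one. Let $L$ be a random set with $\Pr[A\subseteq L]\le p^{|A|}$ whenever $|A|\le t+\ell+k$, and let $\rho\sim\cR(L)$. Then, except with probability at most
\[ \big(16\,p\,k\,m^{1/\ell}\big)^t, \]
there is a decision tree of depth less than $t$ on $\stars(\rho)$ such that $\depth(F_i\uhr\rho\pi)<\ell$ for every $i$ and every root-to-leaf path $\pi$.
\end{theorem}

\subsection{Lists for a single DNF}

\begin{lemma}\label{lem:dnf}
If $F$ is a $k$-DNF, then $\Const(F)$ has $(\frac1{2k},1,k)$-lists.
\end{lemma}

\begin{proof}
Order the terms of $F$. Let $\cW(x)$ consist of the nonempty subsets of the variables of the first term satisfied by $x$, and let it be empty if $F(x)=0$. The sum in (i) is at most $(1+\frac1{2k})^k-1\le\sqrt e-1<1$.

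For (ii), suppose $F\uhr\rho$ is not constant, and let $C$ be the first term with $C\uhr\rho\not\equiv0$. Let $A$ be the set of variables of $C$ that are stars of $\rho$. It is nonempty, since otherwise $F\uhr\rho\equiv1$. Let $\tau\in\zo^A$ satisfy the literals of $C$ on $A$. Every $x$ extending $\rho\tau$ satisfies $C$ and no earlier term, so $A\in\cW(x)$.
\end{proof}

\subsection{Two closure properties}\label{sec:closure}

\begin{lemma}[Intersections]\label{lem:and}
If $\cG_1,\dots,\cG_m$ have $(q,a,b)$-lists with $a\ge1$, then $\bigcap_i\cG_i$ has $(qm^{-1/a},a,b)$-lists.
\end{lemma}

\begin{proof}
Take the union of the $m$ lists at each $x$. A restriction outside the intersection lies outside some $\cG_i$, and keeps its witness. Condition (i) holds because $(qm^{-1/a})^{|A|}\le q^{|A|}/m$ when $|A|\ge a$.
\end{proof}

\begin{lemma}[Trees]\label{lem:tree}
If $\cG$ has $(q,1,b)$-lists with $b\ge1$, then $\Tree_t(\cG)$ has $(q/2,t,t+b)$-lists for every $t\ge1$.
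\end{lemma}

\begin{proof}
Let $\cW$ be the lists for $\cG$. We construct lists $\cW_t$ for all integers $t>-b$ by induction. For $-b<t\le0$, take $\cW_t(x)=\{\emptyset\}$; the empty set, with the empty assignment, is a witness for every restriction. For $t\ge1$, take
\[
\cW_t(x)=\big\{A\cup A'\ :\ A\in\cW(x),\ \ \pi\in\zo^A,\ \ A'\in\cW_{t-|A|}(\pi x),\ \ A\cap A'=\emptyset\big\}.
\]
Since $1\le|A|\le b$, the lists on the right are already defined, and $t\le|A\cup A'|\le t+b$. Condition (i) holds because
\[
\sum_{B\in\cW_t(x)}(q/2)^{|B|}
\le\sum_{A\in\cW(x)}(q/2)^{|A|}\sum_{\pi\in\zo^A}\ \sum_{A'\in\cW_{t-|A|}(\pi x)}(q/2)^{|A'|}
\le\sum_{A\in\cW(x)}q^{|A|}\le1.
\]

For (ii), let $\rho\notin\Tree_t(\cG)$. Then $\rho\notin\cG$, as otherwise the tree of depth zero would do. Let $(A,\tau)$ be a witness for $\rho$ with respect to $\cW$. There is some $\pi\in\zo^A$ with $\rho\pi\notin\Tree_{t-|A|}(\cG)$: if not, querying all of $A$ and continuing with the trees for the restrictions $\rho\pi$ would put $\rho$ in $\Tree_t(\cG)$. Let $(A',\tau')$ be a witness for $\rho\pi$ with respect to $\cW_{t-|A|}$, so that $A'\subseteq\stars(\rho)\setminus A$.

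Suppose $x$ extends $\rho\tau\tau'$. Then $x$ extends $\rho\tau$, so $A\in\cW(x)$. Also $\pi x$ extends $\rho\pi\tau'$, so $A'\in\cW_{t-|A|}(\pi x)$. Hence $A\cup A'\in\cW_t(x)$, and $(A\cup A',\tau\tau')$ is a witness for $\rho$.
\end{proof}

\subsection{From lists to probabilities: Proof of Theorem~\ref{thm:multi}}

\begin{lemma}\label{lem:prob}
Suppose $\cG$ has $(q,a,b)$-lists with $a\ge1$, and $\Pr[A\subseteq L]\le p^{|A|}$ whenever $|A|\le b$. Then $\rho\sim\cR(L)$ satisfies $\Pr[\rho\notin\cG]\le(2p/q)^a$.
\end{lemma}

\begin{proof}
We may assume $2p\le q$. Let $x$ be the uniform string, independent of $L$, that supplies the fixed values of $\rho$, and set
\[ Z=\sum_{A\in\cW(x)}2^{|A|}\cdot\mathbf 1[A\subseteq L]. \]
Conditioned on $\rho$, the string $x$ is a uniform extension of $\rho$. If $\rho\notin\cG$ has witness $(A,\tau)$, then $x$ extends $\rho\tau$ with conditional probability $2^{-|A|}$, and in that case $Z\ge2^{|A|}$. So $\E[Z\mid\rho]\ge1$ for all $\rho\notin\cG$. Averaging over $L$ for each fixed $x$, and then using (i), we get
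\[
\Pr[\rho\notin\cG]\le\E Z\le\E_x\sum_{A\in\cW(x)}(2p)^{|A|}\le(2p/q)^a. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Negating $F_i$ does not change $\Const(F_i)$, so the lemmas give lists as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllll}
Property & $q$ & $a$ & $b$ & Reason\\ \hline
$\Const(F_i)$ & $1/(2k)$ & $1$ & $k$ & Lemma~\ref{lem:dnf}\\
$\cG_i:=\Tree_\ell(\Const(F_i))$ & $1/(4k)$ & $\ell$ & $\ell+k$ & Lemma~\ref{lem:tree}\\
$\cG:=\bigcap_i\cG_i$ & $1/(4km^{1/\ell})$ & $\ell$ & $\ell+k$ & Lemma~\ref{lem:and}\\
$\Tree_t(\cG)$ & $1/(8km^{1/\ell})$ & $t$ & $t+\ell+k$ & Lemma~\ref{lem:tree}
\end{tabular}
\end{center}
The last row uses that $(q,\ell,b)$-lists are also $(q,1,b)$-lists. By Lemma~\ref{lem:prob}, the event~\eqref{eq:goal} fails with probability at most $(16pkm^{1/\ell})^t$.
\end{proof}

\section{The Ajtai--Wigderson framework}\label{sec:AW}

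The generator fills in a pseudorandom set of coordinates in each of several rounds. It finishes the few coordinates left over with one more pseudorandom string.

\begin{theorem}[After Ajtai and Wigderson~\cite{AW85}]\label{thm:AW}
Let $\cC$ and $\cC_\simple$ be classes of functions $\zo^n\to\zo$, with $\cC$ closed under restrictions. Let $\delta\ge2^{-r}$, and suppose that:
\begin{enumerate}
\item $L$ is $(r,p)$-independent, and $\Pr_{\rho\sim\cR(L)}[g\uhr\rho\notin\cC_\simple]\le\delta$ for every $g\in\cC$.
\item The random string $y$ $\delta$-fools $\cC_\simple$.
\end{enumerate}
Put $T=\lceil p^{-1}\ln(2n)\rceil$. Independently draw copies $L^1,\dots,L^T$ of $L$, copies $y^1,\dots,y^T$ of $y$, and an $r$-wise independent string $z$. Let $\sigma_j$ be the restriction that agrees with $y^j$ on $L^j$ and has stars elsewhere. Then $\sigma_1\cdots\sigma_Tz$ $(2T+1)\delta$-fools $\cC$.
\end{theorem}

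\begin{proof}
Fix $f\in\cC$, let $u$ be an independent uniform string, and put $h_j=\sigma_1\cdots\sigma_ju$, so that $h_0=u$.

To compare $h_{j-1}$ with $h_j$, condition on the first $j-1$ rounds and let $g=f\uhr\sigma_1\cdots\sigma_{j-1}\in\cC$. Let $\rho$ have stars on $L^j$ and agree with $u$ elsewhere, so that $\rho\sim\cR(L)$. Then
\[ f(h_{j-1})=(g\uhr\rho)(u)\qquad\text{and}\qquad f(h_j)=(g\uhr\rho)(y^j). \]
Given $\rho$, the string $u$ is uniform on $\stars(\rho)$ and $y^j$ is distributed as $y$. The two conditional expectations therefore differ by at most $\delta$ whenever $g\uhr\rho\in\cC_\simple$, which fails with probability at most $\delta$. Summing over $j$ gives $|\E f(h_T)-\E f(u)|\le2T\delta$.

It remains to replace $u$ by $z$ in $h_T$. This leaves the distribution unchanged whenever $\sigma_1\cdots\sigma_T$ has fewer than $r$ stars. Any given $r$ coordinates all remain stars with probability $(1-p)^{rT}\le(2n)^{-r}$. So there are $r$ or more stars with probability at most $n^r(2n)^{-r}\le\delta$.
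\end{proof}

\section{Simplification lemmas for circuits and polynomials}\label{sec:simplify}

\subsection{Simplifying $\acz$ circuits}

Fix $M\ge2$ and an integer $\ell\ge\log M$. Let $\cC_d$ be the class of functions computed by circuits with at most $M$ gates and depth at most $d$, whose inputs are any number of decision trees of depth at most $\ell$. In particular, $\cC_0$ consists of the decision trees of depth at most $\ell$. The class $\cC_d$ is closed under restrictions and contains all ordinary circuits of size $M$ and depth $d$. We remove one layer at a time, doubling the parameter $t$ at each layer as in~\cite{ST18}.

\begin{lemma}\label{lem:ac0}
Let $d\ge0$, $t\ge1$ and $r\ge2^dt+2\ell$ be integers. Let $\rho_1,\dots,\rho_d$ be independent, with $\rho_j\sim\cR(L_j)$ for an $(r,\frac1{64\ell})$-independent set $L_j$. Then for every $f\in\cC_d$,
\[ \Pr\big[\depth(f\uhr\rho_1\cdots\rho_d)>(2^d-1)t+\ell\big]\le d\,2^{-t}. \]
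\end{lemma}

\begin{proof}
We use induction on $d$. There is nothing to prove if the circuit has no gates, which covers $d=0$. Otherwise, call a gate a \emph{bottom gate} if all its inputs are decision trees. A tree of depth at most $\ell$ and its negation are both $\ell$-DNFs, so each bottom gate computes an $\ell$-DNF or the negation of one.

Apply Theorem~\ref{thm:multi} to the bottom gates, with $k=\ell$, $m\le2^\ell$ and $p=\frac1{64\ell}$. Except with probability $2^{-t}$ over $\rho_1$, we get a tree of depth less than $t$ such that, for each of its paths $\pi$, every bottom gate restricted by $\rho_1\pi$ is a decision tree of depth less than $\ell$. Replacing the bottom gates by these trees shows that $f\uhr\rho_1\pi\in\cC_{d-1}$.

Fix such a $\rho_1$ and such a tree, and let $\rho'=\rho_2\cdots\rho_d$. Apply the induction hypothesis, with $2t$ in place of $t$, to each of the at most $2^t$ functions $f\uhr\rho_1\pi$. Except with probability $2^t(d-1)2^{-2t}=(d-1)2^{-t}$, all the functions $f\uhr\rho_1\pi\rho'$ have depth at most $(2^{d-1}-1)2t+\ell$. The function $f\uhr\rho_1\rho'$ is computed by our tree, restricted by $\rho'$, with these functions at its leaves. Its depth is then at most $t+(2^d-2)t+\ell$, and the total failure probability is at most $d\,2^{-t}$.
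\end{proof}

\subsection{Simplifying sparse $\F_2$ polynomials}

\begin{lemma}\label{lem:F2}
Let $P$ be $S$-sparse with $S\ge2$, let $\ell=\lceil\sqrt{\log S}\,\rceil$, and let $t\ge1$ be an integer. Let $L$ be $(t+\ell+1,2^{-\ell-5})$-independent and $\rho\sim\cR(L)$. Except with probability $2^{-t}$, the function $P\uhr\rho$ is computed by a decision tree of depth less than $t$ with polynomials of degree at most $\ell$ at its leaves.
\end{lemma}

\begin{proof}
Each monomial is the negation of a $1$-DNF. Apply Theorem~\ref{thm:multi} to the monomials, with $k=1$ and $m^{1/\ell}\le S^{1/\ell}\le2^\ell$. At each leaf of the resulting tree, every restricted monomial has decision tree depth less than $\ell$, and hence degree less than $\ell$.
\end{proof}

\section{PRGs from the simplification lemmas}\label{sec:prgs}

\subsection{The generator for $\acz$ circuits}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
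Let $\ell$ be the least power of two with $\ell\ge\log M$, and set
\[
p=(64\ell)^{-d},\qquad T=\lceil p^{-1}\ln(2n)\rceil,\qquad
t=\Big\lceil\log\frac{(2T+1)d}{\eps}\Big\rceil,\qquad r=2^dt+2\ell.
\]
Let $L=L_1\cap\dots\cap L_d$, where the $L_j$ are drawn independently and each is $(r,\frac1{64\ell})$-independent. Then $L$ is $(r,p)$-independent. The restriction $\rho_1\cdots\rho_d$ of Lemma~\ref{lem:ac0} is distributed as $\cR(L)$: given all the $L_j$, it has stars exactly on $L$ and independent uniform bits elsewhere.

Apply Theorem~\ref{thm:AW} with $\cC=\cC_d$, with $\cC_\simple$ the decision trees of depth at most $r$, with $y$ an $r$-wise independent string, and with $\delta=d\,2^{-t}\ge2^{-r}$. Its first hypothesis holds by Lemma~\ref{lem:ac0}, and its second holds with no error. The resulting generator has error at most $(2T+1)d\,2^{-t}\le\eps$.

The seed specifies $dT$ sets and $T+1$ strings. Since $\log n\le\ell$, each costs $O(r\ell)$ bits by Section~\ref{sec:prelim}. We have $T=2^{O(d)}\ell^{d+1}$, hence $t=O(d\ell+\log(1/\eps))$ and $r=2^{O(d)}\log(M/\eps)$. The seed length is therefore
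\[ O(dT\cdot r\ell)=2^{O(d)}\log^{d+2}(M)\log(M/\eps). \]
The second form of the theorem follows from $\log(M/\eps)\le2\log(M)\log(1/\eps)$.
\end{proof}

\subsection{The generator for sparse $\F_2$ polynomials}

\begin{theorem}[Viola~\cite{Vio09}]\label{thm:viola}
For all $\ell\ge1$ and $0<\gamma\le1/2$, there is an explicit $\gamma$-PRG for $n$-variable $\F_2$ polynomials of degree at most $\ell$ with seed length $O(\ell\log n+\ell\,2^\ell\log(1/\gamma))$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Set $\ell=\lceil\sqrt{\log S}\,\rceil$ and
\[
p=2^{-\ell-5},\qquad T=\lceil p^{-1}\ln(2n)\rceil,\qquad
t=\Big\lceil\log\frac{2T+1}{\eps}\Big\rceil,\qquad r=t+\ell+1.
\]
Let $\cC$ be the class of $S$-sparse polynomials, which is closed under restrictions. Let $\cC_\simple$ be the class of decision trees of depth less than $t$ with polynomials of degree at most $\ell$ at the leaves. Let $L$ be $(r,p)$-independent, and let $y$ come from Theorem~\ref{thm:viola} with $\gamma=2^{-2t}$.

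We check that $y$ $2^{-t}$-fools $\cC_\simple$. If $g\in\cC_\simple$ has the polynomial $P_\pi$ at the end of the path $\pi$, then
\[
(-1)^{g(x)}=\sum_\pi(-1)^{P_\pi(x)}\prod_{i\text{ fixed by }\pi}\frac{1+(-1)^{x_i+\pi_i}}2.
\]
Expanding the product shows that each of the at most $2^t$ summands is an average of functions $(-1)^Q$ with $\deg Q\le\ell$. The error on $(-1)^g$ is thus at most $2^t\cdot2\gamma$, and the error on $g$ is at most $2^t\gamma=2^{-t}$.

By Lemma~\ref{lem:F2}, Theorem~\ref{thm:AW} applies with $\delta=2^{-t}$ and gives error at most $\eps$. There are $T=O(2^\ell\log n)$ rounds. Each round, and also the final string $z$, uses at most $2^{O(\ell)}\,t\log n$ bits. Since $t=O(\ell+\log n+\log(1/\eps))$, the seed length is $2^{O(\ell)}\log^3(n)\log(1/\eps)$. Finally, $\log n=2^{O(\ell)}$ when $S=2^{\Omega((\log\log n)^2)}$.
\end{proof}

\end{document}
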